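# Bicovariant Differential Calculi on Arbitrary Formal Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional bicovariant differential calculi on every formal quantum group. They correspond to finite-dimensional modules of functions on the classical homogeneous space $D/G$ of the Drinfeld double, subject to a convergence condition that is void for perfect doubles. We prove that connected calculi exist whenever the Lie bialgebra is perfect or coboundary, and we determine which calculi have a volume form.

On every non-triangular quantum $ISO(N)$, the least dimension of a calculus containing rotations is $15$, $16$, $42$ for $N=4,5,6$, and $N(N+2)$ for $N\geq7$. A calculus with both rotations and a volume form exists only for $N=5$.

## 1 Introduction

Gauge and gravity theories with a quantum symmetry group are written in terms of its invariant one-forms. They therefore start from a bicovariant differential calculus [1] or, dually, from a quantum Lie algebra. A quantum group has no preferred calculus, and may have none of finite dimension. On $ISO_{q,r}(N)$, Aschieri and Castellani [2] exhibited two: one has no rotation generators, and the other requires $r=1$. For a given quantum group one would like to know all the calculi, the number of generators needed to reach every direction of the group, and whether a volume form is available.

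Calculi can be described through representations of the quantum double [3, 4], and their behaviour under twisting is known [5]. Classifications have been obtained for particular families, notably the standard simple quantum groups [4, 6, 7] and $U_q(b_+)$ [8]. For general Poisson–Lie groups, calculi of classical dimension were studied at first order in the deformation parameter [9, 10]. Calculi with extra generators were constructed on $\kappa$-Minkowski space [11] and on the $\kappa$-Poincaré group [12, 13]. The dual formulation by coderivations is developed in [14].

In this paper we treat all quantized enveloping algebras of finite-dimensional Lie algebras, and calculi of any finite dimension, to all orders in the deformation parameter. We show that the calculi correspond to modules of functions on a classical homogeneous space (Theorem 3.1). From the module one reads off whether closed functions are constant (Theorem 3.2), the number of invariant forms in each degree (Theorem 5.1), and whether there is a volume form (Theorem 5.2). Section 4 contains general existence results.

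The method is to view a quantum group together with its calculus as one Hopf algebra in the category of linear maps of Loday and Pirashvili [15], and to dequantize it by the theorem of Etingof and Kazhdan [16, 17]. The closest earlier result is the equivalence between classical Drinfeld–Yetter modules and admissible quantum ones [18, 19]. Quantum Lie algebras need not be admissible (Note 3.1), and Lemma 3.2 overcomes this difficulty.

The last section applies the theory to inhomogeneous orthogonal groups without dilatation. On every non-triangular quantum Poincaré group there are exactly three nonzero calculi of dimension at most $15$. Only the largest contains Lorentz generators, and no calculus of any dimension has both Lorentz generators and a volume form. A reader interested in this application needs only the statements of Sections 3 and 5, and formula (4.1).

The deformation parameter is formal throughout. The general theorems cover the $h$-adic form of the enveloping algebra of [2], but say nothing about special numerical values such as roots of unity.

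## 2 Formal quantum groups and their doubles

Let $R=\mathbb C[[h]]$, and let $K=\bigcup_k\mathbb C((h^{1/k}))$ be the algebraically closed field of Puiseux series. An element of $K$ is *integral* if it contains no negative power of $h$, and *small* if it contains only positive powers. The letter $s$ denotes a root $h^{1/k}$, and $R_s=\mathbb C[[s]]$. Subscripts $s$ and $K$ indicate extension of scalars. Tensor products of topologically free modules are completed.

Let $U$ be a topologically free Hopf algebra over $R$ with $U/hU=U(\mathfrak g_0)$ and $\dim\mathfrak g_0=n<\infty$. Its dual $A=\mathrm{Hom}_R(U,R)$ is the algebra of functions on the formal quantum group. We write $\Delta u=u_1\otimes u_2$ and denote the antipode by $S$.

*Definition.* A *quantum Lie algebra* is a finite-dimensional $K$-subspace $T\subset\ker\varepsilon\subset U_K$ such that
$$\Delta\chi-1\otimes\chi\in T\otimes U_K,\qquad S(u_1)\chi u_2\in T\qquad(\chi\in T,\ u\in U).\tag{2.1}$$

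These are the tangent spaces of bicovariant first order calculi [1, 2], and we identify a calculus with its $T$. If $\chi_i$ is a basis of $T$ and $\omega^i$ are the dual one-forms, then
$$da=(\chi_i*a)\,\omega^i,\qquad(\chi*a)(u)=a(u\chi).\tag{2.2}$$
The calculus is *connected* if $da=0$ only for constant $a$.

We use three symmetric monoidal categories:

1. topologically free $R_s$-modules;
2. linear maps $E_1\to E_0$ between such modules, with the tensor product $E_1\otimes E_0'\oplus E_0\otimes E_1'\to E_0\otimes E_0'$ of [15];
3. $\mathbb N$-graded topologically free modules, with the Koszul sign rule.

*Theorem 2.1* ([16], Theorems 1.2 and 2.1; [17], Section 4). In each of these categories there is an equivalence $Q$ from Lie bialgebras whose cobracket vanishes mod $s$ to Hopf algebras that are cocommutative and conilpotent mod $s$. The object $Q(\mathfrak a)$ is the completed symmetric algebra of $\mathfrak a$, with operations given by universal formulas in the bracket and cobracket. Its reduction mod $s$ is $U(\mathfrak a/s\mathfrak a)$.

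In [17] the equivalence is obtained from an isomorphism of props, that is, from identities between universal formulas. It is therefore not tied to the first category. The remaining ingredient is the Milnor–Moore theorem, which holds in all three (see [15] for the second). By universality, $Q$ commutes with extension of scalars and with projection on degree zero. It also commutes with replacing the map $E_1\to E_0$ by zero, and with truncating a graded object to degrees $0,1$.

We fix an identification $U=Q(\mathfrak g)$. Here $(\mathfrak g,\delta)$ is a Lie bialgebra, free of rank $n$ over $R$, with $\delta\equiv0$ mod $h$. Let $x_i$ be a basis of $\mathfrak g$ and $\xi^i$ the dual basis. The *double* is the Lie algebra $\mathfrak d=\mathfrak g_K\oplus\mathfrak g_K^*$ in which both summands are subalgebras and
$$[x,\xi]=\mathrm{ad}^*_x\xi+(\xi\otimes\mathrm{id})\delta(x).\tag{2.3}$$
The pairing of the two summands defines an invariant scalar product, with Casimir tensor
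$$t=\sum_i(x_i\otimes\xi^i+\xi^i\otimes x_i).$$

The Taylor series at the origin of functions on the homogeneous space $D/G$ form the $\mathfrak d$-module
$$F=\{f\in U(\mathfrak d)^*:\ f(xu)=0\ \text{ for } x\in\mathfrak g,\ u\in U(\mathfrak d)\},\qquad(yf)(u)=f(uy).\tag{2.4}$$
The counit is the constant function $\mathbf 1$. The value and the differential of $f$ at the origin are
$$\mathrm{ev}(f)=f(1),\qquad\varphi(f)=\sum_if(\xi^i)x_i\in\mathfrak g_K.$$
By Frobenius reciprocity, composition with $\mathrm{ev}$ identifies $\mathrm{Hom}_{\mathfrak d}(E,F)$ with the $\mathfrak g$-invariant linear forms on $E$.

*Definition.* A finite-dimensional $\mathfrak d$-module is *small* if the $x_i$ have integral eigenvalues on it and the $\xi^i$ have small eigenvalues. It is *tame* if the eigenvalues of every $y\in\mathfrak d$ are rational linear combinations of those of $\mathrm{ad}\,y$.

Both classes are closed under subquotients, extensions, duals and tensor products.

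*Lemma 2.1.*

a) A module is small if and only if, for some $s$, it has an $R_s$-lattice $V$ with $\mathfrak gV\subset V$ and $\mathfrak g^*V\subset sV$.

b) Tame modules are small.

c) If $\mathfrak d$ is perfect, every finite-dimensional module is tame.

*Proof:* a) The existence of a lattice gives the conditions on eigenvalues. Conversely, choose $s$ such that the module is defined over $\mathbb C((s))$ and the $s^{-1}\xi^i$ have integral eigenvalues. Since $\delta\equiv0$ mod $s$, the elements $x_i$ and $s^{-1}\xi^i$ span a Lie algebra over $R_s$. Each of them satisfies, on the module, a monic equation over $R_s$. Ordering monomials shows that the operator algebra they generate is a finite $R_s$-module. Applying this algebra to any lattice gives $V$.

b) The operators $\mathrm{ad}\,x_i$ and $h^{-1}\mathrm{ad}\,\xi^i$ preserve the lattice $\mathfrak g\oplus h^{-1}\mathfrak g^*$, so their eigenvalues are integral.

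c) The radical of a perfect Lie algebra acts nilpotently. The composition factors are therefore modules over the semisimple quotient, whose weights are rational combinations of roots. $\Box$

## 3 Quantum Lie algebras as modules of functions on $D/G$

We first work over a fixed ring $R_s$.

A *quantum datum* $(L,\iota)$ consists of a free $R_s$-module $L$ of finite rank and a linear map $\iota:L\to U_s$. The module $L$ is a Yetter–Drinfeld module: it has a right action $\triangleleft$ and a right coaction $\rho(l)=l_0\otimes l_1$ of $U_s$, with
$$\rho(l\triangleleft u)=l_0\triangleleft u_2\otimes S(u_1)l_1u_3.\tag{3.1}$$
We require
$$\rho(l)\equiv l\otimes1\ \ \mathrm{mod}\ s,\qquad\iota(l\triangleleft u)=S(u_1)\iota(l)u_2,\qquad\Delta\iota(l)=\iota(l_0)\otimes l_1+1\otimes\iota(l).\tag{3.2}$$
The last equation implies $\varepsilon\iota=0$. Hence the $K$-span of $\iota(L)$ is a quantum Lie algebra, which we call the *span* of the datum.

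A *classical datum* $(V,\varphi)$ consists of a module $V$ over $\mathfrak g_s\oplus\mathfrak g_s^*$, free of finite rank over $R_s$, and a linear map $\varphi:V\to\mathfrak g_s$. We require $\mathfrak g^*V\subset sV$ and
$$\varphi(xv)=[x,\varphi(v)],\qquad\delta\varphi(v)=\sum_i\big(\varphi(\xi^iv)\otimes x_i-x_i\otimes\varphi(\xi^iv)\big).\tag{3.3}$$
By (2.3), these equations say exactly that
$$x\cdot v=xv,\qquad\xi\cdot v=\xi v+\langle\xi,\varphi(v)\rangle\mathbf 1,\qquad\mathfrak d\cdot\mathbf 1=0\tag{3.4}$$
define a $\mathfrak d$-module structure on $K\mathbf 1\oplus V_K$. The coefficient of $\mathbf 1$ is a $\mathfrak g$-invariant linear form, so it gives a module map
$$K\mathbf 1\oplus V_K\longrightarrow F.\tag{3.5}$$
This map fixes $\mathbf 1$ and is compatible with the two meanings of $\varphi$. We call its image the *span* of the datum.

In both cases, morphisms of data are linear maps that respect all the structures.

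*Lemma 3.1.* The categories of classical and quantum data are equivalent. The equivalence preserves ranks and commutes with replacing $s$ by one of its roots.

*Proof:* We apply Theorem 2.1 in the category of linear maps.

A Lie bialgebra of the form $\varphi:V\to\mathfrak g_s$ has a bracket $[x,v]=xv$ and a cobracket
$$\delta(v)=\sum_i(\xi^iv\otimes x_i-x_i\otimes\xi^iv).\tag{3.6}$$
These formulas define operators $x$ and $\xi^i$ on $V$. The Jacobi and co-Jacobi identities make them actions of $\mathfrak g_s$ and $\mathfrak g_s^*$, and the cocycle identity is (2.3). Compatibility of bracket and cobracket with $\varphi$ is (3.3). The cobracket vanishes mod $s$ exactly when $\mathfrak g^*V\subset sV$. For $V$ of finite rank, these objects are thus the classical data.

A Hopf algebra of the form $\partial:M\to U_s$ is a Hopf bimodule $M$ with a bimodule map $\partial$ satisfying
$$\Delta\partial=(\partial\otimes\mathrm{id})\rho_R+(\mathrm{id}\otimes\partial)\rho_L,$$
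where $\rho_R,\rho_L$ are the two coactions. By the structure theorem for Hopf bimodules [1], $M=U_s\otimes L$, where $L$ is the Yetter–Drinfeld module of left coinvariants. We have $\partial(u\otimes l)=u\,\iota(l)$ with $\iota=\partial|_L$, and the conditions on $\partial$ become the last two equations of (3.2). Cocommutativity mod $s$ is the first condition of (3.2). It makes $L/sL$ primitive, so conilpotency follows. For $L$ of finite rank, these objects are thus the quantum data.

Since $Q$ commutes with projection on degree zero and is an equivalence there too, it restricts to an equivalence between objects over $\mathfrak g_s$ and objects over $U_s$. Reducing mod $s$ identifies $L/sL$ with $V/sV$, so ranks agree. The last assertion follows from universality. $\Box$

The evident lattice $T\cap U_s$ of a quantum Lie algebra may violate the first condition of (3.2). It can always be corrected.

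*Lemma 3.2.* Every quantum Lie algebra is the span of a quantum datum with injective $\iota$, for some $s$.

*Proof:* Choose $s$ so that $T$ has a basis in $U_s$, and let $L$ be the intersection of $U_s$ with the $\mathbb C((s))$-span of this basis. It is a saturated submodule of finite rank, hence a free direct summand of $U_s$. By (2.1), $L$ is a Yetter–Drinfeld module for the adjoint action and the coaction $\rho(l)=\Delta l-1\otimes l$.

The algebra $A_s$ acts on $L$ by $a\cdot l=a(l_1)l_0$. Let $J=\{a\in A_s: a(1)\in sR_s\}$. The quotient $L/sL$ is a finite-dimensional comodule over the conilpotent coalgebra $U(\mathfrak g_0)$. Hence $J^kL\subset sL$ for some $k$.

The lattice $JL$ contains $sL$ and is stable under $A_s$. It is also stable under $U_s$. Indeed $U_s$ is cocommutative mod $s$, so (3.1) says that the action of $A_s$ on $L/sL$ is equivariant for the coadjoint action on $A_s$, and that action preserves $J$. Repeating the argument, every $J^jL$ is a Yetter–Drinfeld lattice.

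Now take a root $\sigma$ with $\sigma^k=s$ and put
$$L'=\sum_{j=0}^{k-1}\sigma^{-j}R_\sigma\,J^jL.\tag{3.7}$$
This lattice is stable under $U_s$ and $A_s$. Moreover $JL'\subset\sigma L'$, since for the last term we have $\sigma^{1-k}J^kL\subset\sigma L$. The coaction on $L'$ is therefore trivial mod $\sigma$. The lattice $sL'\subset U_\sigma$, with its inclusion map, is the required datum. $\Box$

We can now prove the classification.

*Theorem 3.1.* There is a bijection $T\leftrightarrow X$ between

- the quantum Lie algebras $T\subset U_K$, and
- the small finite-dimensional $\mathfrak d$-submodules $X\subset F$ that contain $\mathbf 1$.

It preserves inclusions in both directions, and $\dim T=\dim X-1$. If $\mathfrak d$ is perfect, smallness is automatic.

*Proof:* Call a datum *reduced* if every datum has at most one morphism to it. This property is preserved by the equivalence of Lemma 3.1.

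A quantum datum is reduced if and only if $\iota$ is injective. Sufficiency is clear. For necessity, (3.2) shows that $\ker\iota$ is a saturated Yetter–Drinfeld submodule. If it is nonzero, the inclusion and the zero map are distinct morphisms $(\ker\iota,0)\to(L,\iota)$.

Similarly, a classical datum is reduced if and only if (3.5) is injective. Morphisms commute with the maps (3.5), which gives sufficiency. For necessity, the kernel of (3.5) is a submodule of $V_K$ on which $\varphi$ vanishes. Its intersection with $V$ is a datum with zero structure map, and the same argument applies.

By Lemma 3.2, the spans of reduced quantum data are all the quantum Lie algebras. The spans of reduced classical data are small by Lemma 2.1a. Conversely, let $X\ni\mathbf 1$ be small. Lemma 2.1a gives a lattice $V$ in $X/K\mathbf 1$. After passing to a root of $s$ and multiplying $V$ by a power of $s$, we have $\varphi(V)\subset\mathfrak g_s$. This is a reduced datum with span $X$.

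It remains to compare spans. Let $Z,Z'$ be reduced data of the same kind, extended to a common $R_s$. We claim that $\mathrm{span}\,Z\subset\mathrm{span}\,Z'$ if and only if there are morphisms
$$Z\longleftarrow Z''\longrightarrow Z'\qquad\text{with $Z''$ reduced and }\ \mathrm{rank}\,Z''=\mathrm{rank}\,Z.\tag{3.8}$$
Given the inclusion, take $Z''=s^jZ$ for large $j$. Given (3.8), the span of $Z''$ lies in both spans, and it equals that of $Z$ by dimension.

Condition (3.8) is preserved by the equivalence. Hence the equivalence induces a bijection between spans that preserves inclusions in both directions. Equality of ranks gives the dimension formula, and Lemma 2.1 gives the last assertion. $\Box$

*Theorem 3.2.* The calculus $T$ is connected if and only if $\varphi(X)=\mathfrak g_K$, that is, if and only if the differentials of the functions in $X$ span the cotangent space of $D/G$ at the origin.

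*Proof:* Choose corresponding reduced data, and let $M\to U_s$ be the Hopf algebra of Lemma 3.1. By (2.2), the space $C\subset A_s$ of closed functions is the annihilator of $\partial M=U_s\iota(L)$.

Since $\partial M$ is a two-sided ideal and a coideal, $C$ is a subalgebra stable under left and right translations. Its common kernel $I$ is then a closed saturated bi-ideal, and $C=(U_s/I)^*$. The reduction of $U_s/I$ mod $s$ is a quotient of $U(\mathfrak g_0)$, so $U_s/I$ is a Hopf algebra of the kind considered in Theorem 2.1. Consequently, the calculus is connected exactly when every morphism from $M\to U_s$ to an object $0\to U'$ is trivial.

By Theorem 2.1, this means that every morphism from $V\to\mathfrak g_s$ to an object $0\to\mathfrak g'$ is zero. By (3.3), the saturation of $\varphi(V)$ is an ideal and a coideal, so the quotient by it is one such $\mathfrak g'$. The condition therefore holds exactly when $\varphi(V)$ has rank $n$. $\Box$

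*Note 3.1:* Roots of $h$ are needed even for $U=\mathbb C[x][[h]]$ with $x$ primitive. The elements $\cosh(\sqrt h\,x)-1$ and $h^{-1/2}\sinh(\sqrt h\,x)$ of $U$ span a quantum Lie algebra. Its coaction does not take values in $\mathbb C[[hx,h]][h^{-1}]$, so it is not admissible in the sense of [19].

*Note 3.2:* We have considered, as in [2], tangent vectors that belong to the enveloping algebra. For an $h$-adic quantization of a connected algebraic group with trivial centre, such as $ISO(N)$, this is no restriction on calculi defined by closed ideals. Indeed, the tangent vectors and the counit span a lattice of functionals whose reduction mod $s$ is supported on a finite conjugation-invariant set, hence at the identity. A power of $\ker\varepsilon$ kills this reduction, and iterating shows that the functionals lie in $U_s$. A nontrivial centre can give further calculi, as in [7], which we do not treat.

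## 4 Existence of connected calculi

Let $E$ be a small module and $w\in E$ a $\mathfrak g$-invariant vector. Evaluation on $w$ gives a module map $E^*\to F$. Its image, together with $\mathbf 1$, spans a small module $X$, which defines a calculus of dimension at most $\dim E$. We have $\varphi(X)=\mathfrak g_K$ exactly when $\xi w\neq0$ for all nonzero $\xi\in\mathfrak g_K^*$. Every $X$ arises in this way, from $E=X^*$ and $w=\mathrm{ev}$. Theorems 3.1 and 3.2 thus give the following.

*Corollary 4.1.* A connected finite-dimensional calculus exists if and only if some small $\mathfrak d$-module contains a vector whose stabilizer is exactly $\mathfrak g_K$.

This is a Lie algebra form of the observability condition of [20]. We verify it for two large classes.

*Lemma 4.1.* The double has a faithful tame module.

*Proof:* By Ado's theorem, $\mathfrak d$ has a faithful module on which its centre acts nilpotently. Let $H$ be the smallest algebraic group of operators on this module whose Lie algebra contains $\mathfrak d$. Then $H$ is connected and $[\mathrm{Lie}\,H,\mathrm{Lie}\,H]=[\mathfrak d,\mathfrak d]$. Let $Z$ be the largest central torus of $H$, and $E$ a faithful rational module of $H/Z$.

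The weights of a maximal torus of $H$ on $E$ are rational combinations of roots. For $y\in\mathfrak d$, the nonzero eigenvalues of $\mathrm{ad}\,y$ on $\mathrm{Lie}\,H$ all occur in $[\mathfrak d,\mathfrak d]$. Hence $E$ is tame. The centre of $\mathfrak d$ acts faithfully on $E$, because $\mathrm{Lie}\,Z$ consists of semisimple operators. The sum of $E$ and the adjoint module is therefore faithful and tame. $\Box$

Suppose that $\delta(x)=x\cdot\mathbf r$ for some $\mathbf r\in\wedge^2\mathfrak g_K$. By (2.3), the isotropic subspace $\mathfrak g'=\{\xi-(\xi\otimes\mathrm{id})\mathbf r\}$ is stable under $\mathfrak g$. Invariance of the scalar product then shows that $[\mathfrak g',\mathfrak g']$ is orthogonal to $\mathfrak g_K$. We obtain the familiar decomposition
$$\mathfrak d=\mathfrak g_K\oplus\mathfrak g',\qquad[\mathfrak g_K,\mathfrak g']\subset\mathfrak g',\qquad[\mathfrak g',\mathfrak g']\subset\mathfrak g_K.\tag{4.1}$$
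The pair $(\mathfrak d,\mathfrak g_K)$ is determined by the Lie algebra $\mathfrak g_K$ and the invariant trivector
$$\Phi(\alpha,\beta,\gamma)=\langle[\alpha,\beta],\gamma\rangle,\qquad\alpha,\beta,\gamma\in\mathfrak g'.$$
Up to a nonzero numerical factor, $\Phi$ is the Schouten bracket $[\mathbf r,\mathbf r]$. The case $\Phi=0$ is called *triangular*.

*Theorem 4.1.* A connected finite-dimensional bicovariant calculus exists in each of the following cases.

a) $\mathfrak g_K$ is perfect. This holds, in particular, for every quantization of a perfect Lie algebra $\mathfrak g_0$. The calculus can be chosen of dimension at most $2^{n-1}$.

b) $\delta$ is a coboundary over $K$.

*Proof:* a) The adjoint action of $\mathfrak d$ is orthogonal, so $\mathfrak d$ acts on the two half-spinor modules, of dimension $2^{n-1}$. These are tame, since their eigenvalues are half-sums of adjoint eigenvalues.

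The maximal isotropic subspace $\mathfrak g_K$ determines a pure spinor $w$ in one of them. The stabilizer of the line $Kw$ is the normalizer of $\mathfrak g_K$ in $\mathfrak d$. Its quotient by $\mathfrak g_K$ is $(\mathfrak d/\mathfrak g_K)^{\mathfrak g}=(\mathfrak g_K^*)^{\mathfrak g}$, which vanishes for perfect $\mathfrak g_K$. For the same reason $\mathfrak g_K$ acts trivially on the line. Corollary 4.1 now applies to $w$.

b) By (4.1), the map $\theta$ equal to $1$ on $\mathfrak g_K$ and to $-1$ on $\mathfrak g'$ is an automorphism of $\mathfrak d$. Let $E$ be faithful and tame. The twisted module $E^\theta$ is tame as well, because $\mathrm{ad}\,\theta y$ is conjugate to $\mathrm{ad}\,y$. In the tame module $\mathrm{Hom}(E^\theta,E)$, an element $y$ sends the identity map to the operator $y-\theta y$. The stabilizer of the identity map is therefore exactly $\mathfrak g_K$. $\Box$

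*Note 4.1:* If $\mathfrak g_K$ is simple and $\Phi\ne0$, then $\mathfrak d=\mathfrak g_K\oplus\mathfrak g_K$, with $\mathfrak g_K$ embedded diagonally. By the Peter–Weyl theorem, $X/K\mathbf 1$ is a sum of modules $E\otimes E^*$ over distinct nontrivial irreducible $E$. This recovers the pattern of [4, 6, 7].

*Note 4.2:* Some hypothesis is necessary in Theorem 4.1. Let $\mathfrak g_K$ be the dual of a simple Lie bialgebra $\mathfrak s$ with its standard structure. Then $\mathfrak d=\mathfrak s\oplus\mathfrak s$, and $\mathfrak g_K$ consists of $\mathfrak n_+\oplus\mathfrak n_-$ and the antidiagonal Cartan subalgebra. An invariant vector in an irreducible module has weight $(\lambda,-\mu)$, with $\lambda,\mu$ dominant and $\lambda+\mu=0$, so the module is trivial. Such a quantum group has no nonzero finite-dimensional calculus.

## 5 Exterior algebra and volume forms

Let $T\leftrightarrow X$ be a calculus of dimension $m$, with corresponding reduced data $L$ and $V$, so that $V_K=X/K\mathbf 1$. Let $\Lambda^k$ be the space of invariant $k$-forms in the exterior algebra of [1]. Its dimension is the rank of the antisymmetrizer $\mathcal A_k$ on $L^{\otimes k}$, built from the braiding $l\otimes l'\mapsto l'_0\otimes l\triangleleft l'_1$. We say that the calculus has a *volume form* if $\Lambda^k=0$ for large $k$.

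We recall two facts on Nichols algebras [21], with $L$ regarded as odd of degree one. First,
$$B=\bigoplus_kL^{\otimes k}/\ker\mathcal A_k$$
is a braided Hopf superalgebra. Second, in any connected graded braided Hopf superalgebra $B'$ with $B'_1=L$, the map $\mathcal A_k$ is the product $L^{\otimes k}\to B'_k$ followed by the iterated coproduct. In particular $\mathrm{rank}\,\mathcal A_k\leq\mathrm{rank}\,B'_k$.

On the classical side, let $\mathcal L$ be the free Lie superalgebra on $V_K$, placed in degree one. The cobracket (3.6) extends uniquely to a cocycle on $\mathfrak g_K\ltimes\mathcal L$, since this algebra has defining relations only in degrees $0$ and $1$. The co-Jacobi identity holds because it holds on generators. Let $\mathcal I$ be the sum of all graded ideals in degrees $\geq2$ that are also coideals, and put
$$\mathfrak n=\mathcal L/\mathcal I=\bigoplus_{k\geq1}\mathfrak n_k.$$

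*Theorem 5.1.* The Poincaré series of the invariant forms is
$$\sum_k\dim\Lambda^k\,z^k=\prod_{k\ \mathrm{odd}}(1+z^k)^{\dim\mathfrak n_k}\prod_{k\ \mathrm{even}}(1-z^k)^{-\dim\mathfrak n_k}.\tag{5.1}$$
Moreover $\mathfrak n_1=V_K$ and $\mathfrak n_2\cong t(\mathrm{Sym}^2V_K)$.

*Proof:* The right side of (5.1) is the Poincaré series of $U(\mathfrak n)$. We prove two inequalities, using Theorem 2.1 in the graded category.

The coaction on $L$ is trivial mod $s$. Hence $B/sB$ is an ordinary Hopf superalgebra, generated by primitive elements. The bosonization $U_s\otimes B$ is therefore cocommutative and conilpotent mod $s$, and is isomorphic to $Q(\mathfrak a)$ for a graded Lie superbialgebra $\mathfrak a$.

Truncation gives $\mathfrak a_0=\mathfrak g_s$ and $\mathfrak a_1=V$. Reduction mod $s$ gives $B/sB=U(\mathfrak a_+/s\mathfrak a_+)$, where $\mathfrak a_+$ is the part of positive degree. By Nakayama's lemma, $V$ generates $\mathfrak a_+$. Thus $\mathfrak a_K$ is the quotient of $\mathfrak g_K\ltimes\mathcal L$ by an ideal and coideal in degrees $\geq2$, necessarily contained in $\mathcal I$. It follows that $\dim\Lambda^k\geq\dim U(\mathfrak n)_k$.

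Conversely, $\mathfrak g_s$ and $V$ generate an $R_s$-form $\mathfrak a'$ of $\mathfrak g_K\ltimes\mathfrak n$. It is free of finite rank in each degree, and its cobracket vanishes mod $s$. By Radford's theorem, $Q(\mathfrak a')$ is a bosonization $U_s\otimes B'$. Truncation gives $B'_1=L$, and reduction mod $s$ gives $\mathrm{rank}\,B'_k=\dim U(\mathfrak n)_k$. Hence $\dim\Lambda^k\leq\dim U(\mathfrak n)_k$.

Finally $\mathcal L_2=\mathrm{Sym}^2V_K$. By (3.6) and the cocycle identity, the component of $\delta[v,v]$ in $V_K\otimes V_K$ is
$$2\sum_i(\xi^iv\otimes x_iv+x_iv\otimes\xi^iv)=2\,t(v\otimes v).$$
The other two components are given by the action of $\mathfrak g^*$ on $\mathrm{Sym}^2V_K$. Thus $\mathcal I_2\subset\ker t$. Since $\ker t$ is a $\mathfrak d$-submodule, the ideal it generates is a coideal. Therefore $\mathcal I_2=\ker t$. $\Box$

*Theorem 5.2.* The following conditions are equivalent:

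a) the calculus has a volume form;

b) $\dim\Lambda^k=\binom mk$ for all $k$;

c) $t$ vanishes on $\mathrm{Sym}^2(X/K\mathbf 1)$;

d) the stabilizer $\mathfrak d_f$ of every $f\in X$ contains its orthogonal complement.

*Proof:* If $\mathfrak n_2=0$, then $\mathfrak n=\mathfrak n_1$ and (5.1) gives b). If $\mathfrak n_2\neq0$, then (5.1) gives $\Lambda^{2k}\neq0$ for all $k$. So a), b) and c) are equivalent.

Assume c). For $u\in\mathrm{Sym}^2X$ we can write uniquely
$$tu=\mathbf 1\otimes\alpha(u)+\alpha(u)\otimes\mathbf 1,$$
and $\alpha:\mathrm{Sym}^2X\to X$ is a module map. We have $(\mathrm{ev}\otimes\mathrm{ev})\,t=0$, since $\mathrm{ev}$ is $\mathfrak g$-invariant. Hence $\mathrm{ev}\circ\alpha=0$, and $\alpha=0$ by reciprocity. Condition c) is thus equivalent to $t(f\otimes f)=0$ for all $f\in X$.

The last equation says that the image of $t$ in $(\mathfrak d/\mathfrak d_f)^{\otimes2}$ vanishes. Equivalently, $\mathfrak d_f^\perp$ is isotropic, which is d). $\Box$

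## 6 Differential calculi on quantum $ISO(N)$

Let $N\geq4$. By a *quantum $ISO(N)$* we mean a quantization $U$ of $U(iso(N))$ with a Hopf algebra map onto a quantization of $U(so(N))$ that reduces to the classical projection. Dually, the functions on the homogeneous quantum group form a Hopf subalgebra. No dilatation is adjoined. Examples are the $\kappa$-Poincaré algebras and the twisted groups of [2] without dilatation.

Let $W=K^{N+1}$ with its standard scalar product, and fix a unit vector $e$. Put $\mathfrak o=so(W)$, and let $\mathfrak k=so(N)$ be the stabilizer of $e$. We identify both $\mathfrak o$ and $\mathfrak o^*$ with $\wedge^2W$.

*Lemma 6.1.* For a quantum $ISO(N)$ we have $\mathfrak g_K\cong iso(N)$, and $\delta$ is a coboundary. The pair $(\mathfrak d,\mathfrak g_K)$ is isomorphic to
$$(\mathfrak g_K\ltimes\mathfrak g_K^*,\ \mathfrak g_K)\qquad\text{or}\qquad(\mathfrak o\ltimes\mathfrak o^*,\ \mathfrak k\ltimes\mathfrak k^\perp),\tag{6.1}$$
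according as $\delta$ is triangular or not. In both cases $\mathfrak d$ is perfect.

*Proof:* By Theorem 2.1, $\mathfrak g$ has an ideal, with free quotient, that reduces to the translations. By Whitehead's lemmas, $so(N)$ lifts to $\mathfrak g$, and the ideal is the vector module $\mathbb C^N[[h]]$. Its bracket is an invariant map $\wedge^2\mathbb C^N\to\mathbb C^N[[h]]$, which vanishes for $N\geq4$. Thus $\mathfrak g=iso(N)[[h]]$ as a Lie algebra.

We now use two results of Zakrzewski ([22], Section 3), which persist under extension of scalars. For $N\geq4$, every cocycle $iso(N)\to\wedge^2iso(N)$ is a coboundary. The invariants in $\wedge^3iso(N)$ form a line, spanned by an element of degree two in the translations.

Hence (4.1) applies. If $\Phi=0$, we get the first pair of (6.1). All nonzero values of $\Phi$ are related by dilatations, so they give a single pair up to isomorphism.

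To identify this pair, write $\mathfrak o=\mathfrak k\oplus\mathfrak m$ with $\mathfrak m=e\wedge W$. In $\mathfrak o\ltimes\mathfrak o^*$, the maximal isotropic subalgebra $\mathfrak k\ltimes\mathfrak k^\perp$ is isomorphic to $iso(N)$. It has the invariant isotropic complement $\mathfrak m\oplus\mathfrak m^\perp$, and $[\mathfrak m,\mathfrak m]\ne0$. So this pair has the form (4.1) with $\Phi\neq0$.

Both doubles are perfect, since $iso(N)$ and $\mathfrak o$ are perfect and have zero centre. $\Box$

Timelike and spacelike $\kappa$-Poincaré are non-triangular, because the leading term of their $r$-matrix has nonzero Schouten bracket [22].

In the non-triangular case, the group $D=Spin(W)\ltimes\wedge^2W$ acts transitively on
$$Y=\{(p,w)\in W\times\wedge^3W:\ \langle p,p\rangle=1,\ p\wedge w=0\}.\tag{6.2}$$
The first factor acts by rotations, and $\xi\in\wedge^2W$ acts by $w\mapsto w+p\wedge\xi$. The stabilizer of $(e,0)$ is connected, with Lie algebra $\mathfrak k\ltimes\mathfrak k^\perp$. Thus $D/G=Y$. It is a vector bundle over the sphere: we can write $w=p\wedge j$ with a unique $j\in\wedge^2p^\perp$.

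*Theorem 6.1.* The bicovariant calculi on a quantum $ISO(N)$ correspond to the finite-dimensional spaces $X\ni\mathbf 1$ of the following kind.

a) In the triangular case, $X$ is a space of polynomials on $\mathfrak g_K^*$, stable under the coadjoint action and under all translations. The affine functions give a connected calculus of classical dimension with a volume form.

b) In the non-triangular case, $X$ is a space of regular functions on $Y$, stable under $SO(W)$ and under all the maps $w\mapsto w+p\wedge\xi$.

*Proof:* Since $\mathfrak d$ is perfect, its finite-dimensional modules are small. They integrate to rational modules of the simply connected algebraic group $D$. As $G$ is connected, the finite-dimensional submodules of $F$ are precisely those of $K[D/G]$. Now apply Theorem 3.1.

For the affine functions in a), we have $\varphi(X)=\mathfrak g_K$, and the abelian ideal of $\mathfrak d$ acts trivially on $X/K\mathbf 1$. Hence $t$ acts by zero, and Theorems 3.2 and 5.2 apply. $\Box$

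### Calculi containing rotations

From now on $U$ is non-triangular. We grade $K[Y]$ by the degree in $w$. The part of degree zero is
$$K[Y]_0=\bigoplus_{l\geq0}H_l,$$
where $H_l$ is the space of spherical harmonics of degree $l$. We say that a calculus *contains rotations* if $X\not\subset K[Y]_0$. Equivalently, $\varphi(X)$ is not contained in the translations $\mathfrak k^\perp$. Every connected calculus contains rotations. The calculi without rotations are given by the finite sums of spaces $H_l$ that include $H_0$.

An element of $K[Y]_1$ has the form $\langle f(p),j\rangle$, where $f(p)\in\wedge^2p^\perp$ is a regular section. By the branching rule, the constituents of $K[Y]_1$ have the following highest weights, with $k\geq1$:
$$(k,1)\ \text{ for } N\geq4,\qquad(k,1,1)\ \text{ for } N\geq5,\qquad(k,1,-1)\ \text{ for } N=5.\tag{6.3}$$
Each occurs once for $N\geq5$, and twice for $N=4$.

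By Weyl's formula, the dimensions in each series increase with $k$. We shall use the values
$$\dim(1,1)=\tbinom{N+1}2,\qquad\dim(2,1)=\tfrac13(N^2-1)(N+3)>N(N+2).$$
We also have $\dim(1,1,1)=\binom{N+1}3$ for $N\geq6$, and $\dim(1,1,\pm1)=10$ for $N=5$.

*Lemma 6.2.* If the calculus contains rotations, then $X$ contains an irreducible $\mathfrak o$-module $Z\subset K[Y]_1$ and some $H_l$ with $l\geq1$.

*Proof:* The elements $\xi\in\mathfrak o^*$ act as derivatives along the fibres, and they span the tangent space of each fibre. Differentiating a function of positive degree therefore produces an element of $X$ of degree exactly one. None of the weights (6.3) occurs in $K[Y]_0$, so complete reducibility gives $Z$.

For $0\neq f\in Z$, the derivatives $\langle f(p),\xi\rangle$ belong to $X\cap K[Y]_0$. If they were all constant, $f(p)$ would be a fixed bivector annihilating every $p$, hence zero. So $X$ contains some $H_l$ with $l\geq1$. $\Box$

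Two modules will give the minimal calculi:
$$X_a=\mathrm{span}\{\mathbf 1,\ p_A,\ w_{ABC}\},\qquad X_b=\mathrm{span}\{\mathbf 1,\ p_Ap_B,\ j_{AB}\}.\tag{6.4}$$
They are stable under $D$, because $\xi$ sends $w$ to $w+p\wedge\xi$ and $j$ to $j+\xi-p\wedge\iota_p\xi$, where $\iota_p$ is contraction with $p$. The corresponding calculi have dimensions
$$N+1+\tbinom{N+1}3\qquad\text{and}\qquad N(N+2).$$
For $N=5$ we may keep only the self-dual part of $w$ in $X_a$. This gives a module $X_a^+$ and a calculus of dimension $16$.

All three calculi are connected. Indeed, $p$ or $p\otimes p$ provides local coordinates on the sphere, and at $p=e$ the remaining functions determine $j$.

*Theorem 6.2.* On every non-triangular quantum $ISO(N)$, the least dimension of a calculus containing rotations is as follows, and it is attained by a connected calculus.

| $N$ | $4$ | $5$ | $6$ | $\geq7$ |
|---|---|---|---|---|
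| classical dimension | $10$ | $15$ | $21$ | $N(N+1)/2$ |
| least dimension | $15$ | $16$ | $42$ | $N(N+2)$ |

For $N=4$ there are exactly three nonzero calculi of dimension at most $15$. They have dimensions $5$, $14$ and $15$, and only the last contains rotations.

*Proof:* The values in the table are attained by $X_a$, $X_a^+$, $X_a$ and $X_b$ respectively. By Lemma 6.2, every calculus containing rotations satisfies
$$\dim T\geq\dim Z+N+1.\tag{6.5}$$

Let $N\geq5$. There are three cases.

- If $Z$ has weight $(k,1,\pm1)$, then (6.5) is at least $16$ for $N=5$, and at least $N+1+\binom{N+1}3$ for $N\geq6$.
- If $Z$ has weight $(k,1)$ with $k\geq2$, then $\dim Z>N(N+2)$.
- If $Z$ has weight $(1,1)$, it is spanned by the $j_{AB}$, by multiplicity one. Their derivatives are even, non-constant polynomials of degree two in $p$. Hence $H_2\subset X$ and $X_b\subset X$.

The smallest of these bounds is the value in the table.

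For $N=4$, formula (6.5) gives $\dim T\geq15$. Equality forces $X=H_0\oplus H_1\oplus Z$ with $\dim Z=10$. Such a $Z$ is spanned by the components of $\alpha\,{*w}+\beta j$ for some $\alpha,\beta\in K$, where $*$ is the Hodge operator of $W$. The derivatives of $*w$ lie in $H_1$, while those of $j$ have a nonzero component in $H_2$. Hence $\beta=0$ and $X=X_a$.

Finally, $H_1$, $H_2$, $H_3$ have dimensions $5$, $14$, $30$, so the only other nonzero calculi in the stated range are given by $H_0\oplus H_1$ and $H_0\oplus H_2$. $\Box$

*Theorem 6.3.* A non-triangular quantum $ISO(N)$ has a calculus with both rotations and a volume form if and only if $N=5$.

*Proof:* Suppose that such a calculus exists. Take $Z$ as in Lemma 6.2 and $0\neq f\in Z$. Let $\mathfrak o_f$ be the stabilizer of $f$ in $\mathfrak o$, and let $P\subset\mathfrak o$ be the span of the values $f(p)$. Since $\mathfrak of$ and $\mathfrak o^*f$ have different degrees,
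$$\mathfrak d_f=\mathfrak o_f\oplus P^\perp,\qquad\mathfrak d_f^\perp=P\oplus\mathfrak o_f^\perp,$$
where on the right of each equation $\perp$ denotes the annihilator in $\mathfrak o^*$. Theorem 5.2d gives $P\subset\mathfrak o_f$.

Let $N\neq5$. By (6.3), either $Z$ is the adjoint module or $\dim Z>\dim\mathfrak o$. In the first case the generic stabilizer is a Cartan subalgebra. In the second it is zero, by the theorem of [23]: an irreducible module of a simple Lie algebra, of dimension greater than that of the algebra, has zero generic stabilizer.

So for generic $f$, all the values $f(p)$ lie in one Cartan subalgebra. But $f(p)$ annihilates $p$, and no nonzero element of that Cartan subalgebra annihilates a generic $p$. Hence $f=0$, a contradiction.

For $N=5$, take $X_a^+$. Under $so(6)=sl(4)$, the quotient $X_a^+/K\mathbf 1$ is the sum of $H_1=\wedge^2K^4$ and $Z=\mathrm{Sym}^2K^4$, for a suitable choice of spinor module $K^4$. The operator $t$ commutes with $sl(4)$ and lowers the total degree by one. It therefore maps
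$$\mathrm{Sym}^2Z\to Z\otimes H_1\to\mathrm{Sym}^2H_1\to0.$$
In terms of partitions, these three modules are
$$[4]+[2,2],\qquad[3,1]+[2,1,1],\qquad[2,2]+[1,1,1,1].$$
Consecutive modules have no common constituent, so $t=0$. By Theorem 5.2, the exterior algebra has Poincaré series $(1+z)^{16}$. $\Box$

*Note 6.1:* Consider the $15$-dimensional calculus for $N=4$. The only common constituent of $\mathrm{Sym}^2Z$ and $Z\otimes H_1$ is the vector module, while $Z\otimes H_1$ and $\mathrm{Sym}^2H_1$ have none. Since $t\neq0$ by Theorem 6.3, it has rank $5$, and (5.1) gives $\dim\Lambda^2=\binom{15}2+5$. Five additional two-forms were also found in the direct computation of [13]. We claim no novelty for the existence of low-dimensional examples on $\kappa$-Poincaré [11–13]. The new statements are that the list is complete, that the bounds are sharp, and that they hold on every non-triangular quantum $ISO(N)$.
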